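\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Bp}{\mathbf{B}}
\newcommand{\Bh}{\widetilde{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\nabla\cdot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

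\title{Global existence in critical spaces for incompressible viscoelastic fluids without an extra low frequency assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hookean incompressible viscoelastic system in $\R^N$, $N\geq2$, has a unique global solution when $(v_0,F_0-I)$ is small in the critical space $\dot B^{N/2-1}_{2,1}\times\dot B^{N/2}_{2,1}$. This removes the additional hypothesis $F_0-I\in\dot B^{N/2-1}_{2,1}$ from the theorem of Zhang--Fang and Qian. In fact the low frequencies of both unknowns need only be small in $\dot B^{N/2}_{2,1}$, with a threshold independent of the viscosity. Under a subcritical integrability condition, the high frequencies may be measured in critical $L^p$ spaces for any $2\le p<\infty$. We also show that $\dot B^{N/2}_{2,1}$ is the only space $\dot B^{N/p}_{p,r}$ with $p\geq 2$ in which smallness of $F_0-I$ keeps $F$ uniformly close to the identity.
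\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for an incompressible viscoelastic fluid of Hookean type,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dv v=0,\quad x\in\R^N,\ N\geq2,\\
v_t+v\cdot\nabla v+\nabla\pi=\mu\Delta v+\dv(FF^\top),\\
F_t+v\cdot\nabla F=\nabla vF,\\
(v,F)|_{t=0}=(v_0,F_0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $\pi$ and the deformation tensor $F=I+E$. The constant $\mu>0$ is the viscosity. This is the Oldroyd--B model at infinite Weissenberg number; see \cite{LinLiuZhang,LeiLiuZhou} for its derivation.

Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv F)_i=\partial_jF_{ij}$, with repeated indices summed. A matrix field is called a gradient if its rows are curl free. We write $\Lambda=\sqrt{-\Delta}$, $\Box=\partial_t^2-\Delta$, $\QQ=\nabla\Delta^{-1}\dv$, $\PP=\mathrm{Id}-\QQ$ and $B^s=\dot B^s_{2,1}$. The Littlewood--Paley block of $a$ at frequency $\lambda\in2^{\mathbb Z}$ is $a_\lambda=P_\lambda a$.

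Global classical solutions near $(0,I)$ were constructed by Lin, Liu and Zhang \cite{LinLiuZhang}, Chen and Zhang \cite{ChenZhang}, and Lei, Liu and Zhou \cite{LeiLiuZhou}. Adapting the method of Danchin \cite{Danchin}, Zhang and Fang \cite{ZF} and independently Qian \cite{Qian} reached critical regularity. Their data are small in
\begin{equation}\label{old}
v_0\in B^{\frac N2-1},\qquad E_0\in B^{\frac N2}\cap B^{\frac N2-1}.
\end{equation}
Later, Zhang and Fang \cite{ZFp} allowed high frequencies in $\dot B^{N/p-1}_{p,1}\times\dot B^{N/p}_{p,1}$ for every finite $p\geq2$, with uniqueness for $p\leq2N$. They also require smallness in $\dot B^s_{2,r}$ at low frequencies and in $\dot B^s_{2,r}\times\dot B^{s+1}_{2,r}$ at high frequencies, where $-1<s\leq\frac N2-1$. Fang, Zhang and Zi \cite{FZZ} used dispersion to admit certain large low frequency velocities. Recently, Wang, Xin, Yang and Yuan \cite{WXYY} treated, for $N=2,3$, smooth data of small energy with $E_0$ small in $\dot B^{N/p}_{p,1}$. In all of these works the low frequencies belong to a space of regularity index at most $\frac N2-1$.

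Scaling suggests a different index. As in \cite{ZF}, a space of data is called \emph{critical} if its norm is invariant under $(v_0,E_0)\to(lv_0(l\cdot),E_0(l\cdot))$. Thus $B^{\frac N2-1}\times B^{\frac N2}$ is critical, and the local theory of \cite{ZF} holds there. The space \eqref{old} is not critical, and \cite[Remark 1.3]{ZF} suggests that the extra assumption might be unavoidable. We show that it can be dropped. The difficulty is explained by a second transformation,
\begin{equation}\label{scale}
(v,F,\pi)(t,x)\to(v,F,\pi)(lt,lx),\qquad \mu\to\mu/l.
\end{equation}
It preserves \eqref{sys} and the norm of $B^{\frac N2}$. Hence a global theorem in the critical space has to hold uniformly as $\mu\to0$.

\begin{defn}
The data are \emph{admissible} if
\begin{equation}\label{adm}
\dv v_0=0,\qquad \det F_0=1,\qquad F_0^{-1}\text{ is a gradient}.
\end{equation}
\end{defn}
This is the form of the usual constraints used in \cite{ChenZhang}. In the setting of \cite{ZF} it is equivalent to the constraints imposed there (Lemma \ref{Lconstr}).

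For $2\leq p<\infty$ put $\Bp=\dot B^{N/p}_{p,1}$ and $\Bp^-=\dot B^{N/p}_{p,1}+\dot B^{N/p-1}_{p,1}$, with
$$
\|v\|_{\Bp^-}=\sum_\lambda\frac{\lambda^{N/p}}{1+\mu\lambda}\|v_\lambda\|_{L^p}.
$$
By a \emph{solution} on $[0,T]$ we mean a pair with
\begin{equation}\label{class}
v\in C([0,T];\Bp^-),\qquad\nabla v\in L^1(0,T;\Bp),\qquad E\in C([0,T];\Bp),
\end{equation}
which satisfies \eqref{sys} in the sense of distributions, with $\pi=\Delta^{-1}\dv\dv(FF^\top-I-v\otimes v)$. Note that \eqref{class} gives $v\in L^2(0,T;\Bp)$ by interpolation, so $\pi\in L^1(0,T;\Bp)$. Our results are the following.

\begin{thm}[Local result]\label{T1}
Let $2\leq p<\infty$. Two solutions on $[0,T]$ with the same initial data coincide.
\end{thm}

\begin{thm}[Global result]\label{T2}
Let $N\geq2$ and $\mu>0$, and let the data be admissible.
\begin{description}
\item[1)] There is $\eps_0=\eps_0(N)>0$ such that, if
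$$
\|E_0\|_{B^{\frac N2}}+\mu^{-1}\|v_0\|_{B^{\frac N2-1}}\leq\eps_0,
$$
then \eqref{sys} has a unique global solution with
$$
v\in C(\R^+;B^{\frac N2-1})\cap L^1_{loc}(\R^+;B^{\frac N2+1}),\qquad E\in C_b(\R^+;B^{\frac N2}).
$$
\item[2)] More generally, let $R>0$ and
\begin{equation}\label{pq}
2\leq q\leq p<\infty,\qquad q\leq4,\qquad (N-2)q\leq2N.
\end{equation}
Write $\|b\|_{p,q}=\|b\|_{L^p}+\mu^{\frac Np-\frac Nq}\|b\|_{L^q}$ and
\begin{equation}\label{data}
\eps=\sum_{\mu\lambda\leq R}\lambda^{\frac N2}\|P_\lambda(v_0,E_0)\|_{L^2}
+\sum_{\mu\lambda>R}\lambda^{\frac Np}\Big(\|P_\lambda E_0\|_{p,q}+\frac{\|P_\lambda v_0\|_{p,q}}{\mu\lambda}\Big).
\end{equation}
There are $\eps_0,C>0$, depending only on $N,p,q,R$, such that if $\eps\leq\eps_0$, then \eqref{sys} has a unique global solution. It satisfies
\begin{equation}\label{bound}
\sup_{t\geq0}\big(\|E(t)\|_{\Bp}+\|v(t)\|_{\Bp^-}\big)
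+\Big(\sum_{n\geq0}\|\nabla v\|^2_{L^1(n\mu,(n+1)\mu;\Bp)}\Big)^{\frac12}\leq C\eps,
\end{equation}
and $\|E(t)\|_{\Bp}+\|v(t)\|_{\Bp^-}\to0$ as $t\to\infty$.
\end{description}
\end{thm}

One would like to replace $B^{\frac N2}$ by $\dot H^{\frac N2}\cap L^\infty$, or to use $L^p$ at low frequencies as well. Stability fails in each of these spaces.

\begin{thm}[Optimality]\label{T3}
There is $\delta_0=\delta_0(N)>0$ with the following property. For every $\mu>0$ there are admissible data $(0,E_0^n)$, covered by part 1) of Theorem \ref{T2}, such that $E_0^n\to0$ in $L^\infty$ and in every space
$$
\dot B^{N/p}_{p,r},\qquad 2\leq p\leq\infty,\quad1\leq r\leq\infty,\quad(p,r)\neq(2,1),
$$
while the solutions satisfy $\sup_{t\geq0}\|E^n(t)\|_{L^\infty}\geq\delta_0$.
\end{thm}

\begin{rem}
For $p=q=2$ and $R=1$ we have $\eps\leq C\|(v_0,E_0)\|_{B^{N/2}}$. So the admissible data in one fixed ball of $B^{\frac N2}\times B^{\frac N2}$ give global solutions for all $\mu>0$.
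\end{rem}

\begin{rem}
The smallness condition of \cite{ZFp} implies ours: take $q=2$ and $p$ large, with $N/p<s+1$. That of \cite{WXYY} implies ours with $q=4$ and $p$ large, by interpolation. In both cases we gain at least one full derivative at low frequencies. If $p=q$, no auxiliary norm is imposed on the high frequencies.
\end{rem}

\begin{rem}
The proof uses the Hookean law and the last condition in \eqref{adm}. It does not cover general elastic energies, the data without this structure in \cite{Zhu,ChenHao}, or the discontinuous data in \cite{HuLin}. Theorem \ref{T3} disproves stability in the larger spaces, but it does not assert blow-up.
\end{rem}

We work in material coordinates. There the linear part of the system is
$$
L_\mu=\partial_t^2-\Delta-\mu\Delta\partial_t .
$$
A mode of frequency $\lambda\ll1/\mu$ behaves like a free wave for a time $(\mu\lambda^2)^{-1}$ and then decays. We measure it in a wave maps norm on each interval of this length, and take the $\ell^2$ sum over the intervals. In such norms the quasilinear viscous term is a perturbation, and the wave regime matches the parabolic regime at $\mu\lambda\sim1$. To reach all finite $p$, we write the velocity and the pressure force as div--curl products.

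For $\mu=0$, small global solutions were found by Sideris and Thomases \cite{ST} when $N=3$ and by Lei \cite{Lei} when $N=2$. Bounds uniform in $\mu$, for smooth data in weighted spaces, are due to Cai, Lei, Lin and Masmoudi \cite{CLLM} and to Jonov, Kessenich and Sideris \cite{JKS}. H.~Zhang \cite{HZhang} used a null form of wave maps type in the inviscid local theory. The work closest to ours in method is that of Z.~Zhang and Zhou \cite{ZZ}, who solved the inviscid problem for small data in $B^{\frac N2}$. We take from it the splitting into a wave equation and an algebraic constraint. We also follow it in using the bilinear estimates of Candy and Herr \cite{CH}, which go back to Tataru \cite{Tataru}. Frequency dependent time intervals are a known device for dispersive equations \cite{IKT}. The proof of Theorem \ref{T1} is modelled on Danchin and Mucha \cite{DM}. For Piola type cancellations at critical regularity see also the recent preprint \cite{Guo}; we claim no priority for Theorem \ref{T1}.

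Section \ref{S2} introduces material coordinates. Section \ref{S3} contains the function spaces and their product laws, and Section \ref{S4} the estimate for $L_\mu$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}.

\section{Mechanics of viscoelasticity in material coordinates}\label{S2}

We often use the Piola identity $\partial_j(\adj\nabla\Psi)_{jk}=0$. By mollification it holds for every $C^1$ map $\Psi$.

\begin{lem}\label{Lconstr}
Let $F-I\in\Bp$, $\det F=1$ and $G=F^{-1}$.
\begin{description}
\item[1)] If $p<2N$, then $G$ is a gradient if and only if
\begin{equation}\label{oldc}
\dv F^\top=0\quad\text{and}\quad F_{lm}\partial_lF_{ij}=F_{lj}\partial_lF_{im}.
\end{equation}
\item[2)] If $G$ is a gradient and $\|G-I\|_{L^\infty}\leq\frac12$, then $G=\nabla Z$ for a volume preserving $C^1$ diffeomorphism $Z$. Its inverse $X_0$ satisfies $\nabla X_0=F\circ X_0$.
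\end{description}
\end{lem}
\begin{proof}
For $p<2N$ the space $\dot B^{N/p-1}_{p,1}$ is a module over the algebra $\R+\Bp$, and the Leibniz rule holds by density. Differentiating $GF=I$ gives
$$
F_{lm}F_{kj}(\partial_lG_{bk}-\partial_kG_{bl})=-G_{bi}(F_{lm}\partial_lF_{ij}-F_{lj}\partial_lF_{im}).
$$
So $G$ is a gradient exactly when the second condition in \eqref{oldc} holds. The first is then the Piola identity for $F=\adj G$. In 2), a primitive $Z$ of $G$ differs from the identity by a contraction, so it is a diffeomorphism.
\end{proof}

\begin{lem}\label{Lchange}
Let $u\in L^2(0,T;L^\infty)$ and $\nabla u\in L^1(0,T;C_b)$. Suppose that $X(t)=X_0+\int_0^tu$ are volume preserving $C^1$ diffeomorphisms with bounded gradients. Put $v=u\circ X^{-1}$ and $A=(\nabla X)^{-1}$. Then $\dv v=\dv(Au)=0$. A bounded continuous $F$ solves $\eqref{sys}_3$ if and only if $F\circ X=\nabla XF_*$ with $F_*$ independent of $t$. In that case $\eqref{sys}_2$, with $\pi\in L^1(0,T;L^\infty_{loc})$, is equivalent to
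\begin{equation}\label{lag}
u_t=\dv\big(\nabla XF_*F_*^\top+\mu\nabla uAA^\top-\Pi A^\top\big),\qquad\Pi=\pi\circ X.
\end{equation}
\end{lem}
\begin{proof}
We have $(\dv v)\circ X=\dv(Au)=\tr(A\nabla u)=\partial_t\det\nabla X=0$. In the weak formulations we may use, by mollification, all continuous compactly supported test functions $\psi$ with $\nabla\psi\in L^\infty$ and $\psi_t\in L^2_tL^\infty_x$. This class is preserved by $\psi\mapsto\psi\circ X$ and by its inverse, and
$$
\partial_t(\psi\circ X)=(\psi_t+v\cdot\nabla\psi)\circ X,\qquad A_{kj}\partial_k(\psi\circ X)=(\partial_j\psi)\circ X.
$$
So the change of variables turns $\partial_t+v\cdot\nabla$ into $\partial_t$, and $\dv\Sigma$ into $\dv((\Sigma\circ X)A^\top)$. Since $\nabla v\circ X=\nabla uA$, equation $\eqref{sys}_3$ becomes $\partial_t(A(F\circ X))=0$, and $\eqref{sys}_2$ becomes \eqref{lag}.
\end{proof}

We shall write
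$$
\Theta(U)=\det(I+U)-1-\tr U.
$$
This is a sum of minors of $U$ of order at least two, and $\Theta'(U)V=\tr((\adj(I+U)-I)V)$.

\section{Littlewood--Paley theory and function spaces}\label{S3}

Fix $p,q$ as in \eqref{pq}. Put $\sigma=N/p$ and $1/q^*=1/2-1/q$, so that $q^*\geq\max\{q,N\}$. By \eqref{scale} with dyadic $l$, we may assume that $R/128<\mu\leq R/64$. Then the first sum in \eqref{data} runs over $\lambda\leq64$. All constants below are uniform for $\mu$ in this interval.

\subsection{Besov spaces and hybrid spaces}

We refer to \cite{BCD} for the basic theory. The block $a_\lambda$ has spectrum in $\cC_\lambda=\{\frac34\lambda\leq|\xi|\leq\frac83\lambda\}$. Elements of homogeneous spaces are always the sums of their blocks. We put $\langle\lambda\rangle=\max\{1,\lambda\}$.

For an interaction $P_{\lambda_0}(a_{\lambda_1}b_{\lambda_2})$ we write $\theta=\lambda_0/\max\{\lambda_1,\lambda_2\}$. If the interaction is not zero, then
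\begin{equation}\label{dich}
\theta\leq4,\qquad\text{and either }\theta\sim1\text{ or }\lambda_1\sim\lambda_2.
\end{equation}
We call $m\cdot n$ a \emph{div--curl product} if $\dv m=0$ and $n$ is curl free. In that case
\begin{equation}\label{dc}
m_{\lambda_1}\cdot n_{\lambda_2}=\dv\big(m_{\lambda_1}\Delta^{-1}\dv n_{\lambda_2}\big).
\end{equation}
By \eqref{dich} and \eqref{dc}, every dyadic product estimate below gains a factor $\theta$ for such products. When a factor has negative regularity, the product is defined as $\sum m_{\lambda_1}\cdot n_{\lambda_2}$.

We also use the standard product law
\begin{equation}\label{std}
\|ab\|_{\dot B^s_{p_1,1}}\lesssim\|a\|_{\dot B^{N/p_2}_{p_2,1}}\|b\|_{\dot B^s_{p_1,1}},\qquad p_1\leq p_2<\infty,\quad0<s\leq N/p_2.
\end{equation}

\begin{lem}\label{Lcomp}
Let $2\leq p_1\leq p_2<\infty$, and let $\Psi$ be a $C^1$ diffeomorphism with $\|\nabla\Psi-I\|_{L^\infty}\leq\frac12$. Suppose that $\nabla\Psi-I$ or $\nabla\Psi\circ\Psi^{-1}-I$ has norm at most $1$ in $\dot B^{N/p_2}_{p_2,1}$. Then
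\begin{equation}\label{offd}
\|P_\lambda(b_\nu\circ\Psi)\|_{L^{p_1}}\leq C_s(\nu/\lambda)^s\|b_\nu\|_{L^{p_1}}
\end{equation}
for $0\leq s<N/p_2+1$, and also for $-1\leq s\leq0$ if $\Psi$ preserves volume. Consequently $b\mapsto b\circ\Psi$ is bounded for the norm of $\dot B^s_{p_1,r}$ when $0<s\leq N/p_2$, and when $-1<s\leq N/p_2$ in the volume preserving case.
\end{lem}
\begin{proof}
The last assertion follows from \eqref{offd}, used with exponents on both sides of $s$. For $0\leq s\leq1$, \eqref{offd} follows from the chain rule and Bernstein's inequality, in any Lebesgue space and for any bi-Lipschitz map. If $\Psi$ preserves volume, the adjoint operator is composition with $\Psi^{-1}$. This gives $-1\leq s\leq0$.

Suppose \eqref{offd} holds for $0\leq s<\min\{k,N/p_2+1\}$. Then composition is bounded on $\dot B^s_{p_1,1}$ for $0<s<\min\{k,N/p_2\}$. For such $s$, apply \eqref{std} to
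$$
\nabla(b_\nu\circ\Psi)=(\nabla b_\nu\circ\Psi)\nabla\Psi=\big(\nabla b_\nu\,(\nabla\Psi\circ\Psi^{-1})\big)\circ\Psi.
$$
We get $\|\nabla(b_\nu\circ\Psi)\|_{\dot B^s_{p_1,1}}\lesssim\nu^{s+1}\|b_\nu\|_{L^{p_1}}$, which implies \eqref{offd} for $s+1$. Induction on $k$ ends the proof.
\end{proof}

If $\Psi(t)$ is a continuous family of such volume preserving maps, then each $b_\nu\circ\Psi(t)$ is continuous in $L^{p_1}$. By \eqref{offd} and dominated convergence, composition preserves continuity in time with values in $\dot B^s_{p_1,1}$.

Fix a smooth radial $\chi$ with $\chi=1$ for $|\xi|\leq3$ and $\chi=0$ for $|\xi|\geq4$. For $b$ with spectrum in $\cC_\lambda$ define
$$
|b|_\lambda=\lambda^\sigma\|b\|_{L^p}+\min\{\lambda^{N/q},\lambda^\sigma\}\|b\|_{L^q}+\lambda^{N/2}\|\chi(D)b\|_{L^2}.
$$
Then $\|b\|_{L^\infty}\lesssim|b|_\lambda\lesssim\lambda^{N/2}\|b\|_{L^2}$, and the last two quantities are equivalent for $\lambda\leq1$. Convolution with an $L^1$ kernel is bounded for $|\cdot|_\lambda$. Our hybrid norms are
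$$
\|b\|_{\Bh}=\sum_\lambda|b_\lambda|_\lambda,\qquad\|b\|_{\Bh^-}=\sum_\lambda\langle\lambda\rangle^{-1}|b_\lambda|_\lambda.
$$

\begin{lem}\label{Lspace}
If $a,b$ have spectra in $\cC_{\lambda_1},\cC_{\lambda_2}$, then
\begin{equation}\label{sp}
|P_{\lambda_0}(ab)|_{\lambda_0}\lesssim\theta^\sigma|a|_{\lambda_1}|b|_{\lambda_2}.
\end{equation}
Hence $\Bh$ is an algebra, and div--curl products map $\Bh\times\Bh^-$ into $\Bh^-$. The same holds for $\Bp$ and $\Bp^-$.
\end{lem}
\begin{proof}
Let $\lambda_1\leq\lambda_2$ and $|a|_{\lambda_1}=|b|_{\lambda_2}=1$. For the $L^p$ and $L^q$ terms, put $a$ in $L^\infty$. The $L^2$ term occurs only for $\lambda_0\leq4$, and the same argument handles it if $\lambda_2\leq1$. If $\lambda_1>1$, then $q\leq4$ gives
$$
\|\chi(D)(ab)\|_{L^2}\lesssim\|a\|_{L^q}\|b\|_{L^q}\leq\lambda_2^{-\sigma}.
$$
If $\lambda_1\leq1<\lambda_2$, the term vanishes unless $\lambda_2\leq8$. As in \cite{DH}, we commute $a$ with $\chi(D)$:
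$$
\|\chi(D)(ab)\|_{L^2}\lesssim\|a\|_{L^\infty}\|\chi(D)b\|_{L^2}+\|\nabla a\|_{L^{q^*}}\|b\|_{L^q}\lesssim1+\lambda_1^{1-N/q^*}\lesssim1.
$$
This proves \eqref{sp}, and $\theta^\sigma$ is summable over $\lambda_0$. If one factor and the product are measured in $\Bh^-$, the weights cost at most $C\theta^{-1}$, which \eqref{dc} recovers. For $\Bp$ and $\Bp^-$, keep only the $L^p$ term.
\end{proof}

The next lemma transfers the data to material coordinates.

\begin{lem}\label{Ldata}
Let the data be admissible with $\eps$ small, and let $X_0=Z^{-1}$ be given by Lemma \ref{Lconstr}. Then $\|E_0\circ X_0\|_{\Bh}+\|v_0\circ X_0\|_{\Bh^-}\lesssim\eps$.
\end{lem}
\begin{proof}
We have $\|E_0\|_{\Bh}\lesssim\eps$, so $G=F_0^{-1}$ satisfies $\|G-I\|_{\Bh}\lesssim\eps$. Put
$$
G'=\sum_{\lambda>1}G_\lambda,\qquad M=G-G',\qquad Z'=\Delta^{-1}\dv G',\qquad Z_\tau=Z-\tau Z'.
$$
Then $\nabla Z'=G'$ and $\nabla Z_1=M$. Since $q^*\geq\max\{q,N\}$,
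$$
\|M-I\|_{B^{N/2}}+\|\nabla M\|_{L^{q^*}}+\|G'\|_{L^{q^*}}+\|Z'\|_{L^q\cap\dot B^\sigma_{q,1}\cap\Bp}\lesssim\eps.
$$
Let $b$ be $E_0$ or $v_0$. Split it into $b^<=\sum_{\nu\leq64}b_\nu$ and $b^>=b-b^<$.

Set $c=b^<\circ Z_1^{-1}$, so that $\nabla c=(\nabla b^<M^{-1})\circ Z_1^{-1}$. Lemma \ref{Lcomp} and Bernstein's inequality give $\|c\|_{B^{N/2}}+\|\nabla c\|_{L^{q^*}\cap\Bp}\lesssim\eps$. Moreover
$$
b^<=c\circ Z-e,\qquad e=\int_0^1(\nabla c\circ Z_\tau)Z'\,d\tau.
$$
By H\"older's inequality, \eqref{std} and Lemma \ref{Lcomp}, both $e$ and $e\circ X_0$ are $O(\eps)$ in $L^2\cap\dot B^\sigma_{q,1}\cap\Bp$. This space and $B^{N/2}$ are embedded in $\Bh$. So $b^<\circ X_0=c-e\circ X_0$ is $O(\eps)$ in $\Bh$.

For $b^>\circ X_0$, the $L^p$ and $L^q$ terms are bounded by Lemma \ref{Lcomp}, with $s=\sigma$ for $E_0$ and $s=\sigma-1$ for $v_0$. For the $L^2$ term it suffices to prove
\begin{equation}\label{leak}
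\|\chi(D)(b_\nu\circ X_0)\|_{L^2}\lesssim\nu^{-1}\|b_\nu\|_{L^q},\qquad\nu\geq128.
\end{equation}
Take an even Schwartz function $k$ with $\hat k=1$ on $\cC_1$ and $\hat k=0$ for $|\xi|\leq\frac12$, and put $k^\nu=\nu^Nk(\nu\cdot)$. Let $\phi=\chi(D)\psi$ with $\|\psi\|_{L^2}=1$. Then
$$
\int(b_\nu\circ X_0)\phi=\int b_\nu\,\big(k^\nu*(\phi\circ Z)\big).
$$
The function $h\mapsto\phi(Z(x)-M(x)h)$ has spectrum in $|\xi|\leq8$, so its integral against $k^\nu$ is zero. Subtracting it, we bound $|k^\nu*(\phi\circ Z)(x)|$ by
$$
\int|k^\nu(h)|\,|h|\Big(\int_0^1|G(x-\tau h)-M(x)|\,d\tau\Big)\sup_{|z|\leq2|h|}|\nabla\phi(Z(x)+z)|\,dh.
$$
The inner integral is $O(1+|h|)$ in $L^{q^*}_x$. The supremum is $O((1+|h|)^N)$ in $L^2_x$, because $\nabla\phi$ is the convolution of $\psi$ with a Schwartz function. Hence $\|k^\nu*(\phi\circ Z)\|_{L^{q'}}\lesssim\nu^{-1}$, and \eqref{leak} follows.
\end{proof}

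\subsection{Spaces adapted to the damping time}

Put $T_\lambda=\max\{1,\lambda^{-2}\}$ and $J_{\lambda,n}=[nT_\lambda,(n+1)T_\lambda]$. For a function $\alpha$ on $\R^+$ let
$$
\|\alpha\|_{\ell^2_TL^r}^2=\sum_{n\geq0}\|\alpha\|^2_{L^r(nT,(n+1)T)}.
$$
If $T'=kT$ with $k$ an integer, then
\begin{equation}\label{amal}
\begin{gathered}
\|\alpha\|_{\ell^2_{T'}L^\infty}\leq\|\alpha\|_{\ell^2_TL^\infty}\leq\sqrt k\,\|\alpha\|_{\ell^2_{T'}L^\infty},\\
\|\alpha\|_{\ell^2_TL^1}\leq\|\alpha\|_{\ell^2_{T'}L^1}\leq\sqrt k\,\|\alpha\|_{\ell^2_TL^1}.
\end{gathered}
\end{equation}
We define four spaces by the norms $\sum_\lambda\big\||a_\lambda(t)|_\lambda\big\|$, with the following norms in time:
$$
\cM:\ \ell^2_{T_\lambda}L^\infty,\qquad\cH:\ \ell^2_1L^\infty,\qquad\cV:\ \ell^2_1L^1,\qquad\cL:\ \ell^2_{T_\lambda}L^1.
$$
Further, let
$$
\cA=\{a\in\cM:a_t\in\cV\},\qquad\cI=\{a\in\cH:a_t\in\cL\}.
$$
A superscript minus means that the weight $\langle\lambda\rangle^{-1}$ is inserted in the sums. Elements of $\cA$ are continuous with values in $\Bh$ and tend to $0$ there as $t\to\infty$. The same is true of $\cA^-$ and $\Bh^-$. From \eqref{amal} and $\lambda T_\lambda^{1/2}=\langle\lambda\rangle$ we get
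\begin{equation}\label{emb}
\cH\subset\cM\cap\cV,\qquad\cL\subset\cV,\qquad\Lambda\cM\subset\cV^-,\qquad\Lambda\cV\subset\cL^-.
\end{equation}

Let $a^\ell=\chi(4ND)a$ and $a^h=a-a^\ell$. The spectrum of $a^\ell$ lies in $|\xi|\leq1/N$, so $a\mapsto a^\ell$ sends each minus space into the corresponding plain space. On the spectrum of $a^h$ we have $T_\lambda\sim1$. So $a\mapsto a^h$ sends $\cM,\cV,\cA$ into $\cH,\cL,\cI$ respectively, and likewise for the minus spaces.

\begin{lem}\label{Ltime}
Multiplication is bounded in the following cases:
$$
\cM\times\cX\to\cX\quad(\cX=\cM,\cH,\cV,\cL),\qquad\cH\times\cV\to\cL,
$$
$$
\cA\times\cA\to\cA,\qquad\cA\times\cI\to\cI.
$$
For div--curl products, one may replace the target and either one of the factors by the corresponding minus spaces.
\end{lem}
\begin{proof}
By \eqref{sp} we need only estimate $\alpha\beta$ in time, where $\alpha=|a_{\lambda_1}|_{\lambda_1}$ and $\beta=|b_{\lambda_2}|_{\lambda_2}$. For $\cX=\cH,\cV$, use that $\alpha$ is bounded. For $\cX=\cM$, put the factor of lower frequency in $L^\infty$, and use \eqref{amal} with $T_{\lambda_0}\gtrsim\min\{T_{\lambda_1},T_{\lambda_2}\}$. For $\cH\times\cV$, use
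\begin{equation}\label{CS}
\|\alpha\beta\|_{L^1(\R^+)}\leq\|\alpha\|_{\ell^2_TL^\infty}\|\beta\|_{\ell^2_TL^1}
\end{equation}
with $T=1$. For $\cX=\cL$ there are two cases. If $\lambda_1\sim\lambda_2$, use \eqref{CS} with $T=T_{\lambda_2}$. Otherwise $\theta\sim1$, so $T_{\lambda_0}\lesssim T_{\lambda_2}$ and \eqref{amal} applies. The statements on $\cA$ and $\cI$ follow from the Leibniz rule. The minus spaces are treated as in Lemma \ref{Lspace}.
\end{proof}

\subsection{Wave norms at low frequencies}

A $U^2$ atom is a step function $\sum_{k=1}^K1_{[t_k,t_{k+1})}\phi_k$ with $t_{K+1}=\infty$ and $\sum\|\phi_k\|_{L^2}^2=1$. The space $U^2$ consists of the $\ell^1$ sums of atoms. Following \cite{CH}, let $S$ be the space of $a$ such that $a,\Lambda^{-1}a_t\in C_b(\R;L^2)$ and
$$
\|a\|_S=\sum_\pm\|e^{\pm it\Lambda}(a\pm i\Lambda^{-1}a_t)\|_{U^2}<\infty.
$$
Let $\Box^{-1}f$ be the solution of $\Box a=f$ on $t\geq0$ with zero data, extended by zero to $t<0$.

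\begin{prop}[\cite{CH}, Lemma 2.1 and Theorem 2.2]\label{PCH}
Let $N\geq2$. A free wave with data $(a_0,a_1)$ and spectrum in $\cC_\lambda$ agrees for $t\geq0$ with an element of $S$ which has the same spectrum and norm $\lesssim\|a_0\|_{L^2}+\lambda^{-1}\|a_1\|_{L^2}$. If $a,b\in S$ have spectra in $\cC_{\lambda_1},\cC_{\lambda_2}$, then
$$
\lambda_0^{N/2}\|P_{\lambda_0}(ab)\|_S\lesssim(\lambda_1\lambda_2)^{N/2}\|a\|_S\|b\|_S.
$$
If moreover $\Box b\in L^1_{loc}L^2$, the same bound holds for $\lambda_0^{N/2}\|\Box^{-1}P_{\lambda_0}(a\Box b)\|_S$.
\end{prop}

For a compact interval $J$ and $f\in L^1(J;L^2)$ define
$$
\|f\|_{DU(J)}=\sum_\pm\Big\|\int_{-\infty}^te^{\pm is\Lambda}1_J(s)f(s)\,ds\Big\|_{U^2}.
$$
This norm is invariant under time translations, and bounded Fourier multipliers act on it boundedly. It is subadditive in $J$. It controls the $L^\infty L^2$ norms of the two integrals. Since functions of bounded variation which vanish at $-\infty$ and are continuous belong to $U^2$,
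\begin{equation}\label{DL1}
\|f\|_{DU(J)}\lesssim\|f\|_{L^1(J;L^2)}.
\end{equation}
Finally, one checks on atoms that
\begin{equation}\label{stop}
\phi(t)\mapsto1_{t\geq t_0}\big(\phi(\min\{t,t_1\})-\phi(t_0)\big)
\end{equation}
has norm at most $2$ on $U^2$. In particular $\|f\|_{DU(J')}\leq2\|f\|_{DU(J)}$ if $J'\subset J$.

For $a\in W^{2,1}(J;L^2)$ with spectrum in $\cC_\lambda$, put
$$
\|a\|_{S_\lambda(J)}=\|a\|_{L^\infty(J;L^2)}+\lambda^{-1}\|a_t\|_{L^\infty(J;L^2)}+\lambda^{-1}\|\Box a\|_{DU(J)}.
$$

\begin{lem}\label{Lloc}
Let $a$ have spectrum in $\cC_{\lambda_1}$, and let $b,f$ have spectra in $\cC_{\lambda_2}$. Uniformly in $J$,
\begin{align*}
\lambda_0^{N/2-1}\|\Box P_{\lambda_0}(ab)\|_{DU(J)}&\lesssim\lambda_1^{N/2}\|a\|_{S_{\lambda_1}(J)}\,\lambda_2^{N/2}\|b\|_{S_{\lambda_2}(J)},\\
\lambda_0^{N/2-1}\|P_{\lambda_0}(af)\|_{DU(J)}&\lesssim\lambda_1^{N/2}\|a\|_{S_{\lambda_1}(J)}\,\lambda_2^{N/2-1}\|f\|_{DU(J)}.
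\end{align*}
\end{lem}
\begin{proof}
Translate so that $J$ starts at $0$. We have
\begin{equation}\label{half}
\partial_t\big[e^{\pm it\Lambda}(c\pm i\Lambda^{-1}c_t)\big]=\pm ie^{\pm it\Lambda}\Lambda^{-1}\Box c.
\end{equation}
Therefore $\|\Box^{-1}(1_Jf)\|_S=\|\Lambda^{-1}f\|_{DU(J)}$. By \eqref{stop}, also $\|\Lambda^{-1}\Box c\|_{DU(J)}\leq2\|c\|_S$. On $J$, the function $a$ is the sum of a free wave and $\Box^{-1}(1_J\Box a)$. So it has an extension with $S$ norm $\lesssim\|a\|_{S_{\lambda_1}(J)}$, and similarly for $b$. Apply Proposition \ref{PCH} to these extensions and to $\Box^{-1}(1_Jf)$.
\end{proof}

We can now define the spaces for the force and for the solution:
$$
[f]=\sum_{\lambda\leq1}\lambda^{N/2}\Big(\sum_{n\geq0}\|f_\lambda\|^2_{DU(J_{\lambda,n})}\Big)^{1/2},
$$
$$
\cN=\{f\in\cV^-:[f]<\infty\},\qquad
\cE=\{a\in\cA:\Lambda^{-1}a_t\in\cA^-,\ [\Lambda^{-1}\Box a]<\infty\}.
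$$
By \eqref{DL1} and Fatou's lemma, $[\,\cdot\,]$ is lower semicontinuous on $\cV^-$. Hence $\cN$ and $\cE$ are Banach spaces for their natural norms. By \eqref{DL1} and \eqref{emb},
\begin{equation}\label{emb2}
\cL^-\subset\cN,\qquad\Lambda^{-1}\Box\,\cE\subset\cN.
\end{equation}
Smooth homogeneous multipliers of degree zero, and the map $a\mapsto a^\ell$, are bounded on all our spaces.

\begin{prop}\label{Pwave}
\begin{description}
\item[1)] On the gradients $V\in\cE$ with spectrum in $|\xi|\leq1/N$, the map $V\mapsto\Theta(V)$ is a continuous polynomial with values in $\cE$.
\item[2)] If $U\in\cE$ is a gradient, then $\|\PP(U^\top f)\|_{\cV\cap\cN}\lesssim\|U\|_{\cE}\|f\|_{\cV\cap\cN}$.
\end{description}
\end{prop}
\begin{proof}
Let $m,n,f$ have spectra in $|\xi|\leq1$, with $\dv m=0$ and $n$ curl free. We first show that
\begin{equation}\label{wv}
[\Lambda^{-1}\Box(m\cdot n)]\lesssim\|m\|_{\cE}\|n\|_{\cE},\qquad[\Lambda^{-1}(m\cdot\nabla f)]\lesssim\|m\|_{\cE}\|f\|_{\cN}.
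\end{equation}
Only frequencies $\lambda_0,\lambda_1,\lambda_2\leq1$ occur. Fix them and cut $\R^+$ into consecutive intervals $J_k$ of length $T=\min_iT_{\lambda_i}$. This partition refines the three partitions $(J_{\lambda_i,n})_n$. Let $x_ky_k$ be the right side of the relevant inequality in Lemma \ref{Lloc} on $J_k$. Let $x_*,y_*$ be the $\ell^2$ sums of the same two norms over the intervals $J_{\lambda_1,n}$ and $J_{\lambda_2,n}$ respectively. Then
$$
\|x\|_{\ell^\infty}\lesssim x_*,\qquad\|x\|_{\ell^2}\lesssim(T_{\lambda_1}/T)^{1/2}x_*,
$$
and similarly for $y$.

If $\theta\sim1$, one of $T_{\lambda_1},T_{\lambda_2}$ is comparable to $T$, so $\|xy\|_{\ell^2}\lesssim x_*y_*$. In this case each $J_{\lambda_0,n}$ consists of boundedly many $J_k$. If $\lambda_1\sim\lambda_2$, then $\|xy\|_{\ell^1}\lesssim x_*y_*$. In both cases, by subadditivity, the left side in Lemma \ref{Lloc} has $\ell^2$ sum $\lesssim x_*y_*$ over the intervals $J_{\lambda_0,n}$. The factor $\theta$ gained from \eqref{dc} lets us sum over $\lambda_0$. Summing then over $\lambda_1,\lambda_2$ gives \eqref{wv}.

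Next, $m\cdot n\in\cA$ by Lemma \ref{Ltime}, and
$$
\partial_t(m\cdot n)=\dv(m\,\Delta^{-1}\dv n_t)+\partial_k\big(n_j\,\Delta^{-1}(\partial_km_j-\partial_jm_k)_t\big).
$$
Here $\Lambda^{-1}m_t$ and $\Lambda^{-1}n_t$ belong to $\cA$, because their spectra are bounded. So $\Lambda^{-1}\partial_t(m\cdot n)\in\cA$, and with \eqref{wv} we obtain $\|m\cdot n\|_{\cE}\lesssim\|m\|_{\cE}\|n\|_{\cE}$.

Expand a minor of $V$ along one row $n$. It takes the form $m\cdot n$, where $m$ is made of minors of order one less and $\dv m=0$ by the Piola identity. Every minor has spectrum in $|\xi|\leq1$. By induction, each minor is a bounded multilinear function of the rows of $V$, with values in $\cE$. This proves 1).

In 2), the bound in $\cV$ comes from Lemma \ref{Ltime}. With $V=U^\ell$, the same lemma shows that
$$
U^\top f-V^\top f^\ell=(U^h)^\top f+V^\top f^h\in\cH\cdot\cV+\cM\cdot\cL\subset\cL\subset\cN.
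$$
Since $V$ is a gradient,
$$
\big(\PP(V^\top f^\ell)\big)_i=\Delta^{-1}\partial_j\big((V_{ki}e_j-V_{kj}e_i)\cdot\nabla f^\ell_k\big),
$$
and the fields $V_{ki}e_j-V_{kj}e_i$ are divergence free. So \eqref{wv} applies.
\end{proof}

\section{A linear model with strong damping}\label{S4}

\begin{prop}\label{Plin}
The solution of $L_\mu a=\Lambda f$ with $a(0)=a_0$ and $a_t(0)=\Lambda a_1$ satisfies
$$
\|a\|_{\cE}\lesssim\|a_0\|_{\Bh}+\|a_1\|_{\Bh^-}+\|f\|_{\cN}.
$$
\end{prop}
\begin{proof}
It suffices to bound $a$ in $\cM$, $\Lambda^{-1}a_t$ in $\cM^-$ and $a_t$ in $\cV$. Indeed, \eqref{emb} and \eqref{emb2} then give
$$
\Lambda^{-1}\Box a=f-\mu\Lambda a_t\in\cN,\qquad\Lambda^{-1}a_{tt}=\Lambda^{-1}\Box a-\Lambda a\in\cV^-.
$$
We treat one block at a time and omit the subscript $\lambda$.

\emph{The case $\lambda\leq1$.} Put $e(a)=\|a\|_{L^2}+\lambda^{-1}\|a_t\|_{L^2}$. For $|\xi|\leq3$ and small $\eta>0$, the quantity
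$$
H=|\xi|^2|\hat a|^2+|\hat a_t|^2+\eta|\xi|^2\,\mathrm{Re}(\hat a\overline{\hat a_t})
$$
is equivalent to the sum of its first two terms. When $f=0$,
$$
H_t=-|\xi|^2\Big((2\mu-\eta)|\hat a_t|^2+\eta|\xi|^2|\hat a|^2+\eta\mu|\xi|^2\,\mathrm{Re}(\hat a\overline{\hat a_t})\Big)\leq-c|\xi|^2H.
$$
So for free solutions $e(a)$ decays like $e^{-c\lambda^2t}$.

Let $a^n$ be the solution with zero data and force $1_{J_{\lambda,n}}\Lambda f$. Let $z$ solve $\Box z=1_{J_{\lambda,n}}\Lambda f$ with zero data. By \eqref{half}, $e(z)\lesssim\|f\|_{DU(J_{\lambda,n})}$. Also $L_\mu(a^n-z)=\mu\Delta z_t$. Since $\lambda^2T_\lambda=1$, Duhamel's formula gives $e(a^n)\lesssim\|f\|_{DU(J_{\lambda,n})}$ on $J_{\lambda,n}$. After this interval $a^n$ is a free solution. Therefore
$$
\sup_{J_{\lambda,k}}e(a)\lesssim e^{-ck}\|(a_0,a_1)\|_{L^2}+\sum_{n\leq k}e^{-c(k-n)}\|f\|_{DU(J_{\lambda,n})}.
$$
Young's inequality bounds $e(a)$ in $\ell^2_{T_\lambda}L^\infty$. By \eqref{amal}, this also bounds $\|a_t\|_{L^2}$ in $\ell^2_1L^1$.

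\emph{The case $\lambda>1$.} We claim that, when $f=0$ and $d=|a_0|_\lambda+\lambda^{-1}|a_1|_\lambda$,
\begin{equation}\label{hf}
|a(t)|_\lambda\lesssim e^{-ct}d,\qquad|a_t(t)|_\lambda\lesssim\big(e^{-ct}+\lambda^2e^{-c\lambda^2t}\big)d.
\end{equation}
For large $|\xi|$, the roots of $z^2+\mu|\xi|^2z+|\xi|^2$ are
$$
z_+=-\frac2\mu\Big(1+\sqrt{1-4(\mu|\xi|)^{-2}}\Big)^{-1},\qquad z_-=\frac{|\xi|^2}{z_+},
$$
and
$$
\hat a=e^{tz_+}\frac{|\xi|\hat a_1-z_-\hat a_0}{z_+-z_-}+e^{tz_-}\frac{z_+\hat a_0-|\xi|\hat a_1}{z_+-z_-}.
$$
The functions $z_+$, $z_-/|\xi|^2$ and $|\xi|^2/(z_+-z_-)$ are symbols of order zero, and the first two are at most $-c$. So $e^{tz_+}$ and $e^{tz_-}$, localized near $\cC_\lambda$, have kernels with $L^1$ norms $\lesssim e^{-ct}$ and $\lesssim e^{-c\lambda^2t}$. This gives \eqref{hf} for large $\lambda$. For the finitely many remaining $\lambda$, the roots have real parts at most $-c$ near $\cC_\lambda$. By Cauchy's formula for the matrix exponential, the symbol of the solution operator and each of its $\xi$-derivatives then decay exponentially. So \eqref{hf} holds again.

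Convolution in time with an $L^1$ function is bounded on $\ell^2_1L^1$. Convolution with $e^{-ct}1_{t>0}$ maps $\ell^2_1L^1$ into $\ell^2_1L^\infty$. The three required bounds now follow from \eqref{hf} and Duhamel's formula.
\end{proof}

\section{A local result}\label{S5}

We prove Theorem \ref{T1}. Let $(v,F)$ and $(\bar v,\bar F)$ be two solutions with the same data. By continuity in time, it is enough to show that they agree on some interval $[0,\tau]$. In this section all time norms refer to $(0,\tau)$ with $\tau\leq1$, and constants may depend on the data.

Let $X$ be the flow of $v$, with $X(0)=\mathrm{id}$. Use the notation of Lemma \ref{Lchange}, with $F_*=F_0$, and put $U=\nabla X-I$ and $\zeta=\nabla\Pi$. The matrix $K=U\circ X^{-1}$ solves
$$
K_t+v\cdot\nabla K=\nabla v(I+K),\qquad K(0)=0.
$$
By the theory of transport equations in Besov spaces \cite[Chapter 3]{BCD}, $K$ is small in $L^\infty\Bp$ when $\tau$ is small. Lemma \ref{Lcomp} then gives
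$$
u\in C([0,\tau];\Bp^-)\cap L^2\Bp,\qquad U_t=\nabla u\in L^1\Bp,\qquad\Pi\in L^1\Bp.
$$
So $\zeta\in L^1\Bp^-$, and $u_t\in L^1\Bp^-$ by \eqref{lag}.

Let $\mathcal W$ be the space with norm $\|w\|_{L^\infty\Bp^-}+\|w_t\|_{L^1\Bp^-}$. The field $w=Au\in L^2\Bp$ is divergence free, and
$$
u=w+Uw,\qquad\text{so that}\qquad w+\PP(Uw)=\PP u.
$$
The components of $Uw$ are div--curl products. By Lemma \ref{Lspace}, the operator $w\mapsto\PP(Uw)$ has small norm on divergence free fields, both in $\Bp^-$ at each time and in $\mathcal W$. Hence $w\in\mathcal W$.

Define the barred quantities in the same way, and let $\delta$ denote differences. Put
\begin{align*}
d&=\|\delta u_t\|_{L^1\Bp^-}+\|\nabla\delta u\|_{L^1\Bp}+\|\delta\zeta\|_{L^1\Bp^-},\\
\eta&=\tau+\|(\nabla u,\nabla\bar u)\|_{L^1\Bp}+\|\bar w\|_{L^2\Bp}+\|(\bar w_t,\bar\zeta)\|_{L^1\Bp^-}.
\end{align*}
Then $\eta\to0$ as $\tau\to0$. Since $\delta u(0)=0$ and $\delta U(0)=0$,
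$$
\|\delta u\|_{\mathcal W}+\|\delta u\|_{L^2\Bp}+\|(\delta U,\delta A)\|_{L^\infty\Bp}\lesssim d.
$$
We have $\delta u=\delta w+U\delta w+\delta U\bar w$ and
$$
\partial_t(\delta U\bar w)=\dv(\delta u\otimes\bar w)+\delta U\bar w_t.
$$
Thus $\|\delta U\bar w\|_{\mathcal W}\lesssim\eta d$. Applying $\PP$ to the formula for $\delta u$ gives $\|\delta w\|_{\mathcal W}\lesssim d$. Now apply $\QQ$ to it, and use also $\dv u=\tr((I-A)\nabla u)$. We obtain
\begin{equation}\label{Qd}
\|\QQ\delta u\|_{\mathcal W}+\|\nabla\QQ\delta u\|_{L^1\Bp}\lesssim\eta d.
\end{equation}
By \eqref{lag}, $\delta u_t-\mu\Delta\delta u+\delta\zeta=f$, where
$$
f=\dv\big(\delta UF_0F_0^\top+\mu\,\delta(\nabla u(AA^\top-I))\big)-(A-I)^\top\delta\zeta-\delta A^\top\bar\zeta.
$$
The last two terms are div--curl products by the Piola identity, so $\|f\|_{L^1\Bp^-}\lesssim\eta d$. The $\QQ$ part of this equation and \eqref{Qd} bound $\delta\zeta$ by $C\eta d$. The $\PP$ part is a heat equation, and maximal regularity gives the analogue of \eqref{Qd} for $\PP\delta u$. Hence $d\lesssim\eta d$, and $d=0$ for small $\tau$. Then $X=\bar X$, $v=\bar v$ and $F=\bar F$. \hfill$\square$

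\section{A global existence result}\label{S6}

We prove part 2) of Theorem \ref{T2}, and deduce part 1) at the end. Take $X_0$ from Lemma \ref{Lconstr}, and put $U_0=E_0\circ X_0$ and $u_0=v_0\circ X_0$. Then $F_*=I$ in Lemma \ref{Lchange}. We look for a gradient $U$, a field $u$ and a curl free field $\zeta$ such that
\begin{equation}\label{target}
\left\{\begin{array}{l}
U_t=\nabla u,\qquad\det(I+U)=1,\qquad A=(I+U)^{-1},\\
u_t-\dv U-\mu\dv(U_tAA^\top)+A^\top\zeta=0,\\
(U,u)|_{t=0}=(U_0,u_0).
\end{array}\right.
\end{equation}

Let $\cE_0$ be the closed subspace of trace free gradients in $\cE$. We shall express all the unknowns through one element $W\in\cE_0$. We say that a quantity is $O_k(\cX)$ if it is a smooth function of $W$, from a neighbourhood of $0$ in $\cE_0$ into the Banach space $\cX$, which vanishes to order $k$ at $W=0$.

\medskip
\textbf{Step 1. The deformation.} The space $\cA$ is a Banach algebra. By the inverse function theorem, the equation
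\begin{equation}\label{alg}
U+\nabla^2\Delta^{-1}\Theta(U)=W
\end{equation}
defines $U=W+O_2(\cA)$. This $U$ is a gradient. Taking the trace in \eqref{alg} gives $\det(I+U)=1$. So $A=\adj(I+U)=I+O_1(\cA)$, and the columns of $A$ are divergence free.

\medskip
\textbf{Step 2. The velocity.} The field $z=\Delta^{-1}\dv W_t\in\cA^-$ is divergence free, and $\nabla z=W_t$. By Lemma \ref{Ltime} and a Neumann series, the equation
\begin{equation}\label{weq}
w+\PP(Uw)=z,\qquad\dv w=0,
\end{equation}
defines $w=O_1(\cA^-)$. We put $u=w+Uw=O_1(\cA^-)$, and claim that $\nabla u=U_t$.

For almost every $t$, the functions $z$, $\nabla z$ and $U_t$ belong to $\Bh$. Fix such a time and consider
$$
u'+\QQ((A-I)u')=z.
$$
By the Piola identity, $\nabla\QQ((A-I)u')=\nabla^2\Delta^{-1}\tr((A-I)\nabla u')$. So a Neumann series gives a solution with $u',\nabla u'\in\Bh$, and $Y=\nabla u'$ satisfies
$$
Y+\nabla^2\Delta^{-1}\tr((A-I)Y)=W_t.
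$$
This equation has only one solution in $\Bh$. Differentiating \eqref{alg} shows that $U_t$ solves it, so $\nabla u'=U_t$. Also $\PP u'=z$ and $\QQ(Au')=0$, so $Au'$ solves \eqref{weq} at time $t$. That equation has only one solution in $\Bh^-$. Hence $Au'=w$ and $u'=u$, which proves the claim.

\medskip
\textbf{Step 3. The wave norm of $U$.} We show that
\begin{equation}\label{UE}
U=W+O_2(\cE).
\end{equation}
Put $V=U^\ell$, $A_V=\adj(I+V)$ and $r=\Theta(U)-\Theta(V)$. Since $U-V=U^h=O_1(\cI)$, Lemma \ref{Ltime} gives
$$
A-A_V=O_1(\cI),\qquad r=O_2(\cI).
$$
We have $\partial_t\Theta(U)=-\tr U_t=-\dv(Uw)$ and $\partial_t\Theta(V)=\dv((A_V-I)u^\ell)$. So
$$
r_t=\dv\rho,\qquad\rho=-Uw-(A_V-I)u^\ell.
$$
The low frequency parts of the two terms of $\rho$ cancel. To see this, set
$$
j=u^\ell-(I+U)w^\ell=\big((I+U)w^h\big)^\ell-\big((I+U)w^\ell\big)^h.
$$
Here $w^h\in\cI^-$ is divergence free and $w^\ell\in\cA$, so $j=O_1(\cI)$. Using $(A-I)(I+U)=-U$, we find
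$$
\rho=-Uw^h-(A-I)j+(A-A_V)u^\ell=O_2(\cI^-).
$$
It follows that $\Lambda^{-1}r_t=O_2(\cA^-)$. By \eqref{emb},
$$
\Lambda^{-1}\Box r=\Lambda^{-1}\dv\rho_t+\Lambda r=O_2(\cL^-).
$$
By \eqref{emb2}, this means that $r=O_2(\cE)$.

Now \eqref{alg} implies
$$
V+\nabla^2\Delta^{-1}\Theta(V)^\ell=W^\ell-\nabla^2\Delta^{-1}r^\ell.
$$
The right side is $O_1(\cE)$. Regard it as given. By part 1) of Proposition \ref{Pwave} and the inverse function theorem, the equation has a solution which is $O_1(\cE)$, among the gradients with spectrum in $|\xi|\leq1/N$. It has only one small solution in $\cA$. Therefore $V=O_1(\cE)$. Hence $\Theta(U)=\Theta(V)+r=O_2(\cE)$, and \eqref{UE} follows from \eqref{alg}.

\medskip
\textbf{Step 4. The pressure.} Put
$$
f=\mu\dv\big(U_t(AA^\top-I)\big),\qquad g=u_t-\dv U-\mu\dv U_t-f.
$$
By Lemma \ref{Ltime} and \eqref{emb}, $f=O_2(\cL^-)$ and $\dv U_t=O_1(\cL^-)$. Also $u_t-\dv U=\Delta^{-1}\dv\Box U$. So \eqref{UE} and \eqref{emb2} give $g=O_1(\cN)$. The momentum equation in \eqref{target} reads $g+A^\top\zeta=0$. We define the curl free field $\zeta$ by its $\QQ$ part,
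\begin{equation}\label{zeta}
\zeta+\QQ\big((A-I)^\top\zeta\big)=-\QQ g.
\end{equation}
The products here are div--curl products, so $\zeta=O_1(\cV^-)$. We claim that
\begin{equation}\label{press}
\PP(A^\top\zeta)=O_2(\cN).
\end{equation}

Since $\zeta^h=O_1(\cL^-)$, we have
$$
A^\top\zeta^h=O_1(\cL^-),\qquad\PP(A^\top\zeta^h)=\PP\big((A-I)^\top\zeta^h\big)=O_2(\cL^-).
$$
It remains to treat $k=A^\top\zeta^\ell=O_1(\cV)$. By \eqref{zeta},
$$
\QQ k=-\QQ g-\QQ(A^\top\zeta^h),
$$
so $\QQ k=O_1(\cV\cap\cN)$. Moreover $(I+U)^\top k=\zeta^\ell$ is curl free, which gives
$$
k+\PP(U^\top k)=\QQ k.
$$
By Lemma \ref{Ltime} and part 2) of Proposition \ref{Pwave}, the operator on the left is invertible both on $\cV$ and on $\cV\cap\cN$. Hence $k=O_1(\cV\cap\cN)$, and $\PP k=-\PP(U^\top k)=O_2(\cN)$. This proves \eqref{press}.

\medskip
\textbf{Step 5. The fixed point.} We have $\nabla\PP u=W_t$ and $\nabla\PP\dv U=\Delta W$. So the $\PP$ part of the momentum equation is equivalent to
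\begin{equation}\label{Weq}
L_\mu W=\nabla\PP(f-A^\top\zeta).
\end{equation}
We impose
\begin{equation}\label{Wdata}
W(0)=U_0+\nabla^2\Delta^{-1}\Theta(U_0),\qquad W_t(0)=\nabla\PP u_0.
\end{equation}
Both are trace free gradients. Let $W^0$ solve $L_\mu W^0=0$ with these data. By Lemma \ref{Ldata} and Proposition \ref{Plin}, $\|W^0\|_{\cE}\lesssim\eps$. By Step 4 and Proposition \ref{Plin}, the problem \eqref{Weq}--\eqref{Wdata} has the form
$$
W=W^0+O_2(\cE_0).
$$
The right side of \eqref{Weq} is affine in $\mu$, so the bounds are uniform on our interval of viscosities. For small $\eps$, the contraction principle gives a solution $W$. With \eqref{UE} we obtain
\begin{equation}\label{final}
\|U\|_{\cE}+\|u\|_{\cA^-}\lesssim\eps,\qquad\|U-W^0\|_{\cE}\lesssim\eps^2.
\end{equation}

We check the initial conditions. Both $U(0)$ and $U_0$ are small solutions in $\Bh$ of \eqref{alg} at $t=0$, so they are equal. Next let $v_0^n$ be the partial sums of the Littlewood--Paley series of $v_0$. By Lemma \ref{Lcomp}, $u_0^n=v_0^n\circ X_0\to u_0$ in $\Bp^-$. The fields $w^n=A(0)u_0^n$ are divergence free, and
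$$
u_0^n=w^n+U_0w^n,\qquad w^n+\PP(U_0w^n)=\PP u_0^n.
$$
Compare this with \eqref{weq} at $t=0$, where $z(0)=\PP u_0$. Lemma \ref{Lspace} gives $w^n\to w(0)$ in $\Bp^-$, and then $u(0)=u_0$. So \eqref{target} is solved.

\medskip
\textbf{Step 6. Return to Eulerian coordinates.} We have $u\in L^2_{loc}\Bp$ and $\nabla u\in L^1_{loc}\Bp$. Put $X(t)=X_0+\int_0^tu$. Then $\nabla X=I+U$, so $X(t)$ is a volume preserving $C^1$ diffeomorphism. Write $\zeta=\nabla\Pi$. As $\zeta\in L^1_{loc}\Bp^-$, we can take $\Pi\in L^1_{loc}(\R^+;L^\infty_{loc})$, and $A^\top\zeta=\dv(\Pi A^\top)$. By Lemma \ref{Lchange},
$$
v=u\circ X^{-1},\qquad E=U\circ X^{-1}
$$
solve \eqref{sys} with the prescribed data.

Lemma \ref{Lcomp} applies to $\Psi=X(t)^{-1}$, since $\nabla\Psi\circ\Psi^{-1}=A(t)$. Also $\nabla v=(U_tA)\circ X^{-1}$. Hence $v$ and $E$ are continuous in time, and
$$
\|E(t)\|_{\Bp}\lesssim\|U(t)\|_{\Bh},\quad\|v(t)\|_{\Bp^-}\lesssim\|u(t)\|_{\Bh^-},\quad\|\nabla v(t)\|_{\Bp}\lesssim\|U_t(t)\|_{\Bh}.
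$$
With \eqref{final} and Minkowski's inequality, this gives \eqref{class}, \eqref{bound} and the decay. Applying $\PP P_\lambda$ to $\eqref{sys}_2$ and summing over $\lambda$ shows that the pressure may be taken in the form stated after \eqref{class}. Uniqueness is Theorem \ref{T1}. This proves part 2).

For part 1), take $p=q=2$ and $R=1$. Then $\eps\lesssim\|E_0\|_{B^{N/2}}+\mu^{-1}\|v_0\|_{B^{N/2-1}}$, so part 2) applies. The equation gives $v_t\in L^1_{loc}(\R^+;B^{\frac N2-1})$, and therefore $v\in C(\R^+;B^{\frac N2-1})$. \hfill$\square$

\section{An instability result}\label{S7}

We prove Theorem \ref{T3}. The data consist of many dispersed waves which focus at the same point at the same time. We use Section \ref{S6} with $p=q=2$ and $R=1$. By \eqref{scale} we may keep $\mu$ in the normalized interval.

Let $\Phi=\nabla\psi$, where $\psi$ is a real divergence free Schwartz field with spectrum in $1\leq|\xi|\leq2$ and $|\Phi(0)|=1$. For $n\geq4$ put
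$$
\Phi_n=\frac1n\sum_{j=1}^n\Phi(2^j\cdot).
$$
Then $\Phi_n(0)=\Phi(0)$ and $\|\Phi_n\|_{\dot B^{N/2}_{2,r}}\lesssim n^{1/r-1}$. Let $p_n=2+1/n$. Since $N\geq2$, the dispersive estimate for the wave equation provides $t_n>0$ such that
$$
\|\cos(t_n\Lambda)\Phi_n\|_{\dot B^{N/p_n}_{p_n,1}}+\|\cos(2t_n\Lambda)\Phi_n\|_{L^\infty}\leq\frac1n.
$$
For a small fixed $\eta>0$ and a large dyadic $l_n$, set
$$
W_n=\eta\,\big(\cos(t_n\Lambda)\Phi_n\big)(\cdot/l_n).
$$
This is a trace free gradient with $\|W_n\|_{B^{N/2}}\lesssim\eta$. By Bernstein's inequality, $W_n\to0$ in $L^\infty$ and in every space listed in Theorem \ref{T3}.

Let $U_n\in B^{N/2}$ be the small solution of $U_n+\nabla^2\Delta^{-1}\Theta(U_n)=W_n$. The tame product estimate in $B^{N/2}$ gives
$$
\|U_n-W_n\|_{B^{N/2}}\lesssim\|U_n\|_{B^{N/2}}\|U_n\|_{L^\infty}\lesssim\eta\big(\|W_n\|_{L^\infty}+\|U_n-W_n\|_{B^{N/2}}\big).
$$
So $U_n-W_n\to0$ in $B^{N/2}$, and $U_n\to0$ in the same spaces as $W_n$. The matrix $I+U_n$ is the gradient of a volume preserving diffeomorphism $X_0^n$. Put $E_0^n=U_n\circ(X_0^n)^{-1}$. The data $(0,E_0^n)$ are admissible. By Lemma \ref{Lcomp}, $\|E_0^n\|_{B^{N/2}}\lesssim\eta$, and $E_0^n\to0$ in all the required spaces with $p<\infty$. The remaining ones follow by embedding.

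For these data, the free solution $W^0$ of Section \ref{S6} has $W^0(0)=W_n$ and $W^0_t(0)=0$. The function $W^0(l_nt,l_nx)$ solves the free equation with viscosity $\mu/l_n$, and its data do not depend on $l_n$. Thus, for fixed $n$ and $l_n\to\infty$,
$$
W^0(l_nt_n,0)\to\eta\big(\cos^2(t_n\Lambda)\Phi_n\big)(0)=\frac\eta2\Big(\Phi(0)+\big(\cos(2t_n\Lambda)\Phi_n\big)(0)\Big).
$$
Choose $l_n$ so that $|W^0(l_nt_n,0)|\geq\eta/4$. By \eqref{final},
$$
\|E^n(l_nt_n)\|_{L^\infty}=\|U(l_nt_n)\|_{L^\infty}\geq\frac\eta4-C\eta^2\geq\frac\eta8
$$
if $\eta=\eta(N)$ is small enough. The theorem holds with $\delta_0=\eta/8$. \hfill$\square$

\end{document}
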